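\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mo}{\mathcal O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[Resonances for manifolds with arbitrary cylindrical ends]
{Sharp upper bounds on the number of resonances for manifolds with arbitrary cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count resonances near the physical sheet for Schr\"odinger operators on manifolds with infinite cylindrical ends. The upper bounds have optimal order and require no assumption on the cross-section.
\end{abstract}

\maketitle

Christiansen \cite{ch02} bounded the number of resonances near each threshold of a manifold with cylindrical ends, assuming that the thresholds are as widely spaced as they are for a spherical cross-section. We remove that assumption, and show that her bound for one threshold holds for the total over all thresholds in a unit interval of frequencies. We also obtain a Weyl upper bound, with the best constant, for a weighted count on all the sheets adjacent to the physical one.

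\section{Introduction}

Let $X$ be a smooth Riemannian manifold of dimension $n\geq 2$ of the form
$$X=X_0\cup\big([0,\infty)_t\times Y\big),$$
where $X_0$ and $Y$ are compact and $Y$ need not be connected. We assume that $X_0$ contains a collar $[-\delta,0]\times Y$ and that the metric is $dt^2+g_Y$ for $t\geq-\delta$. If $X$ and $Y$ have a (smooth) boundary, we impose Dirichlet or Neumann conditions there. Let $P=\Delta+V$, where $\Delta\geq0$ is the Laplacian and $V\in L^\infty(X;\R)$ vanishes for $t\geq-\delta$.

The distinct eigenvalues $\nu_1^2<\nu_2^2<\cdots$ of $\Delta_Y$ are called thresholds. The resolvent $R(z)=(P-z)^{-1}$ continues meromorphically to the Riemann surface $\hat Z$ of the functions $r_j(z)=(z-\nu_j^2)^{1/2}$ \cite{gu,me}. Its poles are the resonances, which we count with multiplicity. The physical sheet is the part of $\hat Z$ where $\Im r_j>0$ for all $j$.

The main result of \cite{ch02} assumes that for some $\alpha>0$
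\begin{equation*}\tag{H1}
\nu_m^2-\nu_{m-1}^2\geq\alpha\nu_m\quad\text{for all large }m.
\end{equation*}
It states that, for $\beta<1$, the components of $\{|r_m|<\beta\sqrt{\alpha\nu_m}\}$ meeting the physical sheet contain $\mo(m^{n-1})$ resonances. The hypothesis is restrictive. It fails whenever $n\geq3$ and the eigenvalues of $\Delta_Y$ have bounded multiplicity, and it fails for a planar waveguide with two ends of incommensurable widths. For an arbitrary cross-section, put
$$d_m=\min_{j\neq m}|\nu_j^2-\nu_m^2|.$$

\begin{thm}\label{thm:main}
Let $0<\beta<1$, and let $\mathcal R_m$ be the number of resonances in the components of $\{z\in\hat Z:|r_m(z)|^2<\beta d_m\}$ which meet the physical sheet. Then
$$\sum_{\lambda\leq\nu_m\leq\lambda+1}\mathcal R_m=\mo(\lambda^{n-1}).$$
If $X$ satisfies (H1), then for every $\rho>0$ the components of $\{|r_m|^2<\rho\nu_m\}$ which meet the physical sheet contain $\mo(m^{n-1})$ resonances.
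\end{thm}

Either statement contains \cite[Theorem 1.1]{ch02}, and the order is optimal by the example given there. The sum may have on the order of $\lambda^{n-2}$ terms, and no lower bound on the $d_m$ is needed.

When the thresholds are close together, these neighborhoods are small. The next theorem counts resonances at any distance from the real axis. Continuing from the upper half of the physical sheet across the gap $(\nu_J^2,\nu_{J+1}^2)$, we reach a copy of the lower half plane. Let $\Sigma_J\subset\hat Z$ be this copy together with the gap. For an open interval $I$ and $z\notin\R$, let
$$\omega(z,I)=\frac1\pi\int_I\frac{|\Im z|}{|x-z|^2}\,dx$$
be the harmonic measure of $I$ at $z$. For $z\in\R$, let $\omega(z,I)$ be $1$ if $z\in I$ and $0$ otherwise. We write $c_n$ for $(2\pi)^{-n}$ times the volume of the unit ball in $\R^n$.

\begin{thm}\label{thm:weyl}
Let $0\leq\lambda_0<\lambda$, $\lambda\geq2$, and $W=(\lambda_0^2,\lambda^2)$. Then, summing over the resonances $z$ in $\Sigma_J$,
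\begin{multline}\label{eq:weyl}
\sum_{J}\sum_{z\in\Sigma_J}\omega\big(z,W\cap(\nu_J^2,\nu_{J+1}^2)\big)\\
\leq c_n\vol(X_0)(\lambda^n-\lambda_0^n)+C\lambda^{n-1}+C(\lambda-\lambda_0)\lambda^{n-2}\log\lambda,
\end{multline}
with $C$ independent of $\lambda_0$ and $\lambda$. In particular, the sum is $\mo(\lambda^{n-1})$ if $\lambda-\lambda_0\leq1$.
\end{thm}

The weights have a simple meaning. For $0<\theta<\pi$, let $\mathcal R(\theta,W)$ count the resonances reached from the physical sheet along the rays $x+e^{-i\theta}[0,\infty)$, where $x\in W$ is not a threshold. These rays fill the region uncovered by complex scaling on the ends through the angle $\theta/2$. Since $\pi\omega(z,I)$ is the angle under which $I$ is seen from $z$, the left side of \eqref{eq:weyl} equals
$$\frac1\pi\int_0^\pi\mathcal R(\theta,W)\,d\theta .$$

The constant in \eqref{eq:weyl} cannot be lowered. Nor can one simply drop (H1) and keep the neighborhoods used in \cite{ch02}.

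\begin{thm}\label{thm:examples}
(a) Let $Y_0$ be a closed Riemannian manifold of dimension $n-1$, and let $\epsilon>0$. There are $X$, $X_0$ and $V$, with $Y=Y_0\sqcup Y_0$, such that for $\lambda_0=0$ and large $\lambda$ the left side of \eqref{eq:weyl} is at least $(1-\epsilon)c_n\vol(X_0)\lambda^n$.

(b) There is a three-dimensional $X$ with the following property. For each $\rho>0$ there is a $c>0$ such that, for all large $m$, the Laplacian has at least $e^{c\nu_m}$ resonances in the components of $\{|r_m|^2<\rho\nu_m\}$ which meet the physical sheet.
\end{thm}

In \cite{ch02} Jensen's formula is applied separately near each threshold. We instead compare the resonances, gap by gap, with the increase of a scattering phase. The comparison has an error coming from the modes which are not yet propagating, and a direct estimate of this error diverges as thresholds approach one another. The main step, Lemma \ref{l:key}, uses cancellation to bound it in terms of the number of thresholds alone.

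Several ingredients come from earlier work. Relating the scattering phase to harmonic measures of resonances goes back to Melrose \cite{me88} and Petkov and Zworski \cite{pz}. Determinants of finite blocks of the scattering matrix are used on a fixed sheet in \cite[Theorem 1.3]{ch02}. The reduction to a Neumann-to-Dirichlet map is standard; see \cite{lm}. The cancellation just mentioned is a many-channel relative of the interlacing of bound and antibound states in one dimension \cite{si,dg}.

Christiansen and Zworski \cite{cz} and Parnovski \cite{pa} proved Weyl laws for the sum of the scattering phase and the eigenvalue counting function, and the bound $\mo(\lambda^n)$ for eigenvalues. Edward \cite{ed} bounded the number of resonances for planar waveguides which satisfy (H1). Later results concern potentials on exact cylinders \cite{ch04,ch20} and resonance-free regions under mild trapping \cite{cd}. We know of no earlier version of Theorem \ref{thm:main} or \ref{thm:weyl} for a general cross-section.

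{\bf Remark.} We do not know whether $\mathcal R(\theta,(0,\lambda^2))=\mo(\lambda^n)$ for every fixed $\theta$, or whether the logarithm in \eqref{eq:weyl} is needed. Summing \eqref{eq:weyl} over dyadic $\lambda$ with weights $\lambda^{-n}(\log\lambda)^{-1-\epsilon}$ gives $\mathcal R(\theta,(0,\lambda^2))=\mo(\lambda^n(\log\lambda)^{1+\epsilon})$ for almost every $\theta$.

\section{Preliminaries}

Write $\Pi:\hat Z\to\C$ for the projection and $\C_\pm=\{\pm\Im z>0\}$. The multiplicity of a resonance is the dimension of the span of the ranges of the coefficients in the singular part of $R$.

Put $a_j=\nu_j^2$ and $w_j(z)=ir_j(z)$. For $z\in\overline{\C_+}$ we take the values from the physical sheet. Thus $\Im w_j>0$ on $\C_+$, and for real $y$
\begin{equation}\label{eq:w}
w_j(y)=-\sqrt{a_j-y}\quad(y\leq a_j),\qquad w_j(y)=i\sqrt{y-a_j}\quad(y\geq a_j).
\end{equation}
Let $E_j\subset L^2(Y)$ be the eigenspace for $a_j$, let $M_j=\dim E_j$, and let $M(I)=\sum_{a_j\in I}M_j$.

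On a compact $d$-dimensional manifold with smooth or empty boundary, the Dirichlet or Neumann Laplacian has $c_d\vol\cdot\lambda^d+\mo(\lambda^{d-1})$ eigenvalues below $\lambda^2$; see \cite{sv}. By the min-max principle this remains true after adding a bounded potential. For $Y$ it gives
\begin{equation}\label{eq:Y}
M([\lambda_0^2,\lambda^2])\leq C(1+\lambda-\lambda_0)\lambda^{n-2}\quad(\lambda\geq1),\qquad \nu_{j+1}-\nu_j\leq C.
\end{equation}

We use the following facts about the Smirnov class $N^+$ of $\C_+$; see \cite[Chapters 2 and 3]{du}. It is an algebra, and it contains every holomorphic function with nonnegative imaginary part. If $0\not\equiv f\in N^+$ has zeros $z_i$, then $\log|f|\in L^1(dy/(1+y^2))$ and
\begin{equation}\label{eq:smirnov}
\log|f(z)|\leq\sum_i\log\Big|\frac{z-z_i}{z-\bar z_i}\Big|+\frac1\pi\int_\R\frac{\Im z}{|z-y|^2}\log|f(y)|\,dy .
\end{equation}

We shall also need to estimate a function from its argument on one half-line and its modulus on the other. The next lemma is an inequality version of the classical Keldysh--Sedov formula. For a bounded continuous $A:(0,\infty)\to\R$, let
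$$H_A(\zeta)=\frac{2i}\pi\int_0^\infty\frac{\zeta A(\tau)}{\zeta^2+\tau^2}\,d\tau,\qquad\Re\zeta>0 .$$

\begin{lemma}\label{l:mixed}
Let $F$ be holomorphic in $\C_+$, and continuous and polynomially bounded on $\overline{\C_+}$. Suppose that $F\neq0$ on $(-\infty,p)$, and that $A(\tau)=\arg F(p-\tau^2)$ is a bounded continuous branch of its argument. Then $H_A$ extends continuously to the positive imaginary axis, and for $\kappa>0$
\begin{equation}\label{eq:mixed}
\log|F(p-\kappa^2)|\leq\Re H_A(i\kappa)+\frac2{\pi\kappa}\int_0^\infty\log_+|F(p+s^2)|\,ds .
\end{equation}
If $A$ is such a function or a difference of two of them, $0<\kappa_1<\kappa_2$, and $\chi:(0,\infty)\to[0,1]$ is nondecreasing, then
\begin{equation}\label{eq:cancel}
\Big|\int_{\kappa_1}^{\kappa_2}\chi(\kappa)\Re H_A(i\kappa)\frac{d\kappa}\kappa\Big|\leq\pi\|A\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Im H_A$ is the Poisson integral, in the right half plane, of the even extension of $A$. Hence $|\Im H_A|\leq\|A\|_\infty$ and $|H_A'|\leq C\|A\|_\infty/\Re\zeta$. Also $\Re H_A=0$ on $(0,\infty)$, so that $|\Re H_A|\leq C\|A\|_\infty\log(2|\zeta|/\Re\zeta)$.

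In the first quadrant, the argument of $F(p+\zeta^2)e^{-H_A(\zeta)}$ tends to $0$ at the imaginary axis. By reflection this function extends holomorphically to $\Im\zeta>0$, and the continuity of $H_A$ follows. Let $u$ be the logarithm of the modulus of the extension. Then
$$u(\zeta)\leq C\log(2+|\zeta|)+C\log(|\zeta|/|\Re\zeta|).$$
The sub-mean value inequality, on discs of radius $|\zeta|/2$ about points near the imaginary axis, removes the last term. So $u$ is bounded by the Poisson integral of its boundary values $\log|F(p+s^2)|$, $s\in\R$. At $\zeta=i\kappa$ this gives \eqref{eq:mixed}.

For \eqref{eq:cancel}, the second mean value theorem reduces us to $\chi=1$. Integrate $H_A(\zeta)\,d\zeta/\zeta$ around the boundary of $\{\kappa_1<|\zeta|<\kappa_2,\ 0<\arg\zeta<\pi/2\}$ and take real parts. The real segment contributes nothing, and each arc contributes at most $\frac\pi2\|A\|_\infty$.
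\end{proof}

\section{A Determinant and Poles of the Resolvent}

In this section and the next, $\lambda$ is large and we study energies up to $\lambda^2$.

\subsection{Definitions and Basic Estimates}
Let $a_1,\dots,a_L$ be the thresholds not exceeding $4\lambda^2$, and put $E=\bigoplus_{j\leq L}E_j$. Then $\dim E=\mo(\lambda^{n-1})$. We identify $w\in\C^L$ with the operator on $E$ which equals $w_j$ on $E_j$.

We remove the modes in $E$ from the ends. Let $\mathcal V$ be the space of pairs $u=(u_0,u_1)$ of $H^1$ functions, on $X_0$ and on $[0,\infty)\times Y$, such that $u_1(t,\cdot)\in E^\perp$ for all $t$ and $u_1(0,\cdot)$ is the $E^\perp$ component of $u_0|_{t=0}$. In the Dirichlet case they must also vanish on $\partial X$. Let $\gamma u$ be the $E$ component of $u_0|_{t=0}$. The form $q(u)=\int|\nabla u|^2+V|u|^2$ on $\mathcal V$ defines a self-adjoint operator $Q$ on $L^2(X_0)\oplus L^2([0,\infty);E^\perp)$. By Neumann bracketing, its spectrum below $4\lambda^2$ is discrete. Let $e_1,\dots,e_S$ be its eigenvalues below $2\lambda^2$, and put $N_Q(x)=\#\{s:e_s<x\}$.

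\begin{lemma}\label{l:Q}
Uniformly for $0\leq x\leq\lambda^2$, $N_Q(x)=c_n\vol(X_0)x^{n/2}+\mo(\lambda^{n-1})$.
\end{lemma}

\begin{proof}
Let $N_-$ and $N_+$ count the eigenvalues of $\Delta+V$ on $X_0$ with, respectively, Dirichlet and Neumann conditions at $t=0$. Bracketing gives $N_-\leq N_Q\leq N_+$ in our range. The sum $N_-+N_+$ is the counting function on the double of $X_0$ across $t=0$, to which Weyl's law applies. It therefore suffices to prove that $N_+(x)\leq N_-(x+C)+\dim E$ for $x\leq\lambda^2$.

Choose smooth functions of $t$ on the collar with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ near $t=-\delta$, and $\chi_1=0$ near $t=0$. Let $u$ be in the Neumann form domain, with $\gamma u=0$, and let $u^\perp$ be its $E^\perp$ component on the collar. Then $\tilde u=u-(1-\chi_1)u^\perp$ vanishes at $t=0$. The IMS localization formula gives
$$q(u)-x\|u\|^2\geq q(\tilde u)-(x+C)\|\tilde u\|^2+q(\chi_2u^\perp)-(x+C)\|\chi_2u^\perp\|^2 .$$
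Since $q(\chi_2u^\perp)\geq4\lambda^2\|\chi_2u^\perp\|^2$, the last two terms may be dropped. The claim follows from the min-max principle.
\end{proof}

Write $(Q-z)^{-1}=\Psi(e-z)^{-1}\Psi^*+R_1(z)$. Here $e=\operatorname{diag}(e_s)$, the columns of $\Psi:\C^S\to\mathcal V$ are orthonormal eigenfunctions, and $R_1(z):\mathcal V^*\to\mathcal V$ is holomorphic off $[2\lambda^2,\infty)$. Define
$$\mathcal M(z,w)=\begin{pmatrix}e-z&-\Psi^*\gamma^*w\\-\gamma\Psi&I-\gamma R_1(z)\gamma^*w\end{pmatrix},\qquad D(z,w)=\det\mathcal M(z,w).$$
Then $D$ is holomorphic for $z\notin[2\lambda^2,\infty)$, and it is a polynomial of degree at most $M_j$ in $w_j$.

Let $\Lambda(z)=-(\gamma(Q-z)^{-1}\gamma^*)^{-1}$ for $z\notin\R$. Since $\gamma$ is onto, this matrix exists, and $\Im\Lambda>0$ on $\C_+$. Moreover $\Lambda(\bar z)=\Lambda(z)^*$. Taking a Schur complement gives
\begin{equation}\label{eq:D}
D(z,w)=\frac{\det(\Lambda(z)+w)}{\det\Lambda(z)}\prod_{s=1}^S(e_s-z),\qquad D(\bar z,\bar w)=\overline{D(z,w)} .
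\end{equation}

\begin{lemma}\label{l:D}
Let $\Im z>0$ and $\Im w_j\geq0$ for all $j$.

(a) $D$ has no zeros on this set. It has a continuous argument there which differs by at most $\pi\dim E$ from $\sum_s\arg(e_s-z)$, where $-\pi<\arg(e_s-z)<0$. If also $\Im w_j'\geq0$ for all $j$, then
\begin{equation}\label{eq:arg}
|\arg D(z,w')-\arg D(z,w)|\leq\pi\sum_{j:\,w_j'\neq w_j}M_j .
\end{equation}

(b) Let $w'\in\C^L$, and suppose that $\Im w_j>0$ whenever $w_j'\neq w_j$. Then
\begin{equation}\label{eq:compare}
\Big|\frac{D(z,w')}{D(z,w)}\Big|\leq\prod_{j:\,w_j'\neq w_j}\Big(\frac{|w_j'-w_j|+|w_j'-\bar w_j|}{2\Im w_j}\Big)^{M_j}.
\end{equation}
\end{lemma}

Note that the $j$th factor equals $1$ when $w_j'$ lies on the segment $[\bar w_j,w_j]$.

\begin{proof}
The eigenvalues of $\Lambda$ and $\Lambda+w$ lie in $\C_+$. With \eqref{eq:D}, this gives the first two assertions. For \eqref{eq:arg}, change one $w_j$ at a time. As a function of $w_j$, $D$ is a constant times at most $M_j$ linear factors with no zeros in $\overline{\C_+}$, and the argument of each changes by at most $\pi$.

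For (b), let $v=\Im w$ and $\Theta=I-2iv^{1/2}(\Lambda+w)^{-1}v^{1/2}$. If $u=(\Lambda+w)^{-1}v^{1/2}\phi$, then
$$\|\Theta\phi\|^2=\|\phi\|^2-4\langle(\Im\Lambda)u,u\rangle,$$
so $\Theta$ is a contraction. We have
$$\frac{D(z,w')}{D(z,w)}=\det\big(I+(w'-w)(\Lambda+w)^{-1}\big)=\det(I-b+b\Theta),$$
where $b_j=(w_j-w_j')/(w_j-\bar w_j)$ if $w_j'\neq w_j$, and $b_j=0$ otherwise. Expand the last determinant in the principal minors of $\Theta$, which have modulus at most $1$. This gives the bound $\prod_j(|1-b_j|+|b_j|)^{M_j}$, which is \eqref{eq:compare}.
\end{proof}

\subsection{Relation between Poles of the Resolvent and Zeros of $D$}
Let $\hat Z_\lambda$ be the set of $z\in\hat Z$ such that $\Pi(z)\notin[2\lambda^2,\infty)$ and $\Im r_j(z)>0$ whenever $a_j\geq2\lambda^2$. It is open and connected, and it contains all the points we shall count. On it we have the holomorphic function $\hat D(z)=D(\Pi(z),w(z))$.

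\begin{prop}\label{p:poles}
The multiplicity of a resonance in $\hat Z_\lambda$ is at most the order of vanishing of $\hat D$ there.
\end{prop}

\begin{proof}
First let $z\in\C_+$ be physical, let $f$ have compact support, and put $u=R(z)f$. On the ends, the $E_j$ components with $j\leq L$ satisfy
$$u_j(t)=e^{ir_jt}u_j(0)+\int_0^\infty\frac{i}{2r_j}\big(e^{ir_j|t-t'|}-e^{ir_j(t+t')}\big)f_j(t')\,dt'.$$
The kernel is entire in $r_j$. It follows that $u_j'(0)=w_ju_j(0)+h_j$, with $h_j=\int_0^\infty e^{ir_jt}f_j\,dt$.

Let $u^\flat\in\mathcal V$ and $f^\flat$ be what remains of $u$ and $f$ when these components are deleted, and put $g=f^\flat+\gamma^*h$. Green's formula gives $(Q-z-\gamma^*w\gamma)u^\flat=g$. Therefore
$$u^\flat=\Psi\Psi^*u^\flat+R_1(z)(g+\gamma^*w\gamma u^\flat),\qquad
\mathcal M(z,w)\binom{\Psi^*u^\flat}{\gamma u^\flat}=\binom{\Psi^*g}{\gamma R_1(z)g}.$$
Thus $R=T_0+T_1\mathcal M^{-1}T_2$ as a map $L^2_{\rm comp}\to L^2_{\rm loc}$, where the $T_i$ are holomorphic on $\hat Z_\lambda$. This identity persists on $\hat Z_\lambda$.

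Let $\zeta$ be a local coordinate vanishing at the resonance. The local Smith form \cite[Lemma 3.1]{ch02} writes $\mathcal M$ as $\operatorname{diag}(\zeta^{k_i})$ multiplied on both sides by invertible holomorphic matrices, and $\sum k_i$ is the order of $\hat D$. So $R-T_0=\sum_i\zeta^{-k_i}\phi_i(\zeta)\otimes\psi_i(\zeta)$, with $\phi_i$ and $\psi_i$ holomorphic. The ranges of the singular coefficients lie in the span of the $\phi_i^{(l)}(0)$ with $l<k_i$.
\end{proof}

\section{Counting the Zeros of the Determinant}

Let $0\leq x_0<x_1<\dots<x_K\leq\lambda^2$ be any partition, and put $I_k=(x_{k-1},x_k)$. For each threshold $a_j$ which lies in one of the open intervals $I_k$, choose a real number $b_j$. For $z\in\overline{\C_+}$, let
$$w^k_j(z)=\begin{cases}b_j,&a_j\in I_k,\\ w_j(z),&\text{otherwise},\end{cases}\qquad D_k(z)=D(z,w^k(z)).$$
This amounts to closing off the modes whose thresholds lie in $I_k$ by Robin conditions. The function $D_k$ has no zeros in $\C_+$, and it continues across $I_k$ to $\C_+\cup I_k\cup\C_-$. If $I_k$ is contained in the gap $(a_J,a_{J+1})$, the continuation is just $\hat D$ on $\Sigma_J$.

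\begin{prop}\label{p:count}
There is an absolute constant $C$ such that
$$\sum_{k=1}^K\sum_{D_k(z)=0}\omega(z,I_k)\leq N_Q(x_K)-N_Q(x_0)+C\dim E+CM([x_0,x_K])\log(2K).$$
\end{prop}

All constants in this section are absolute, unless a subscript indicates otherwise. For $z\in\C_+$ put
$$f_k(z)=\frac{\overline{D_k(\bar z)}}{D_k(z)}=\frac{D(z,\hat w^k(z))}{D(z,w^k(z))},\qquad
\hat w^k_j=\begin{cases}-w_j,&a_j\leq x_{k-1},\\ w^k_j,&\text{otherwise}.\end{cases}$$
The second equality follows from \eqref{eq:w} and \eqref{eq:D}. Using the branch of Lemma \ref{l:D}, define
$$\xi_k(x)=-\frac1\pi\arg D_k(x+i0).$$
Finally, for $y<x_{k-1}$, let
$$\varphi_k(y)=\int_{I_k}\frac{dx}{(x-y)^2}=\frac1{x_{k-1}-y}-\frac1{x_k-y}.$$

\begin{lemma}\label{l:phase}
We have
$$\sum_{D_k(z)=0}\omega(z,I_k)\leq\xi_k(x_k-)-\xi_k(x_{k-1}+)+\frac1{2\pi^2}\int_{-\infty}^{x_{k-1}}\varphi_k\log|f_k|\,dy,$$
and the integral converges absolutely.
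\end{lemma}

\begin{proof}
The matrix $-(\Lambda+w^k)^{-1}$ has positive imaginary part on $\C_+$, so its entries are in $N^+$ by polarization. Hence
$$f_k=\det\big(I+(\hat w^k-w^k)(\Lambda+w^k)^{-1}\big)\in N^+.$$
Its zeros are the conjugates of the zeros of $D_k$ in $\C_-$. It is holomorphic across $I_k$, with $|f_k|=1$ there. For $y>x_k$, each $\hat w^k_j(y)$ equals $w^k_j(y)$ or its conjugate, so \eqref{eq:compare} gives $|f_k(y+i0)|\leq1$ almost everywhere.

Near either endpoint $x$ of $I_k$, the function $D_k$ is holomorphic in $\sqrt{z-x}$ and $f_k$ is meromorphic in $\sqrt{z-x}$. So $\xi_k$ has one-sided limits at $x$. Since $|f_k|=1$ on $I_k$, we also get $\log|f_k(y)|=\mo_{f_k}(|y-x|^{1/2})$, which proves the absolute convergence.

Apply \eqref{eq:smirnov} at $x+i\epsilon$ with $x\in I_k$, divide by $\epsilon$, and let $\epsilon\to0$. By the Cauchy--Riemann equations,
$$\sum_{D_k(z)=0,\ z\in\C_-}\frac{2|\Im z|}{|x-z|^2}\leq\frac{d}{dx}\arg f_k(x)+\frac1\pi\int_{-\infty}^{x_{k-1}}\frac{\log|f_k(y)|}{(x-y)^2}\,dy .$$
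Away from the real zeros of $D_k$ we have $(\arg f_k)'=2\pi\xi_k'$. At a real zero, $\xi_k$ jumps up by the order of the zero. Integrating over $I_k$ finishes the proof.
\end{proof}

The next lemma bounds the sum of the error terms. It is essential here that we do not take absolute values.

\begin{lemma}\label{l:key}
Let $0\leq l<l'\leq K$, $p=x_l$, and $-\infty\leq p_-<p$. Then
$$\sum_{k=l+1}^{l'}\int_{p_-}^p\varphi_k\log|f_k|\,dy\leq CM((p_-,x_{l'}]).$$
\end{lemma}

\begin{proof}
By absolute convergence, it suffices to prove the bound for the integrals over a compact interval $[p-\kappa_2^2,p-\kappa_1^2]\subset(p_-,p)$. We first replace $f_k$ by a larger function whose argument is controlled on $(-\infty,p)$. For $l<k\leq l'$, set
$$\tilde w^k_j(z)=\begin{cases}2w_j(p)-w_j(z),&p_-<a_j\leq p,\\ -w_j(z),&p<a_j\leq x_{k-1},\\ w^k_j(z),&\text{otherwise}.\end{cases}$$
The following properties are read off from \eqref{eq:w}.
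\begin{enumerate}
\item[(i)] If $y<p$, then $\Im\tilde w^k_j(y)\geq0$ for all $j$.
\item[(ii)] If $p_-<y<p$, then for all $j$ the point $\hat w^k_j(y)$ lies on the segment joining $\tilde w^k_j(y)$ to its conjugate.
\item[(iii)] If $y>p$, then $\tilde w^k_j(y)$ lies on the segment joining $w^k_j(y)$ to its conjugate, unless $y<a_j\leq x_{k-1}$.
\end{enumerate}
For $\epsilon>0$, let
$$F_k(z)=\frac{D(z+i\epsilon,\tilde w^k(z))}{D(z+i\epsilon,w^k(z))}.$$
By (ii) and \eqref{eq:compare}, on $(p_-,p)$
$$\log|F_k(y)|\geq\log|D(y+i\epsilon,\hat w^k(y))|-\log|D(y+i\epsilon,w^k(y))| .$$
As $\epsilon\to0$, the right side tends to $\log|f_k|$ in $L^1_{\rm loc}$. Indeed, on either side of any point $y_0$, both determinants are analytic in $(\sqrt{|y-y_0|},\epsilon)$ and do not vanish identically at $\epsilon=0$, so the Weierstrass preparation theorem applies. It is therefore enough to prove the bound for $F_k$, uniformly in $\epsilon$.

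Harnack's inequality gives $\Im\Lambda(z+i\epsilon)\geq c_{\epsilon,\Lambda}(1+|z|)^{-2}$ on $\overline{\C_+}$. So $F_k$ is continuous and polynomially bounded there. By (i) and Lemma \ref{l:D}, $F_k$ has no zeros on $(-\infty,p)$, and its argument there is
$$A_k(\tau)=\arg D(y+i\epsilon,\tilde w^k(y))-\arg D(y+i\epsilon,w^k(y)),\qquad y=p-\tau^2.$$
Passing from $k$ to $k+1$ changes only the components of $\tilde w^k$ and $w^k$ with $x_{k-1}<a_j<x_{k+1}$. Hence \eqref{eq:arg} gives
\begin{equation}\label{eq:A}
\|A_k\|_\infty\leq\pi M((p_-,x_{l'}]),\qquad\|A_{k+1}-A_k\|_\infty\leq2\pi M((x_{k-1},x_{k+1})).
\end{equation}
We apply \eqref{eq:mixed} to $F_k$ and treat its two terms in turn.

\emph{The first term.} With $y=p-\kappa^2$ we have
$$\varphi_k(y)\,|dy|=2\big(\chi_{k-1}(\kappa)-\chi_k(\kappa)\big)\frac{d\kappa}\kappa,\qquad\chi_k(\kappa)=\frac{\kappa^2}{\kappa^2+x_k-p}.$$
Summation by parts gives
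$$\sum_{k=l+1}^{l'}(\chi_{k-1}-\chi_k)H_{A_k}=\chi_lH_{A_{l+1}}+\sum_{k=l+1}^{l'-1}\chi_kH_{A_{k+1}-A_k}-\chi_{l'}H_{A_{l'}} .$$
Each $\chi_k$ is nondecreasing with values in $[0,1]$. By \eqref{eq:cancel} and \eqref{eq:A}, the first term contributes at most $CM((p_-,x_{l'}])$ in total.

\emph{The second term.} Put $s_j=\sqrt{a_j-p}$ for $a_j>p$. We claim that
\begin{equation}\label{eq:right}
\int_0^\infty\log_+|F_k(p+s^2)|\,ds\leq C\sum_{p<a_j\leq x_{k-1}}M_js_j .
\end{equation}
Fix $\sigma>0$, and let $\mathcal C=\{j:p+\sigma^2<a_j\leq x_{k-1}\}$. Put $w'_j=w^k_j+is_j$ for $j\in\mathcal C$, and $w'_j=w^k_j$ otherwise. The function
$$U(z)=\log\Big|\frac{D(z+i\epsilon,w'(z))}{D(z+i\epsilon,w^k(z))}\Big|$$
is harmonic in $\C_+$ and continuous on its closure. It is nonnegative by \eqref{eq:compare}.

For $y\geq p+\sigma^2$, use \eqref{eq:compare} to compare $\tilde w^k(y)$ with $w'(y)$. By (iii), the $j$th factor is $1$ unless $j\in\mathcal C$ and $y<a_j$. In that case $\tilde w^k_j=\sqrt{a_j-y}\leq s_j$ and $w_j'=-\sqrt{a_j-y}+is_j$, so the factor is at most $3^{M_j}$. Thus
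$$\log_+|F_k(y)|\leq U(y)+\log3\sum_{j\in\mathcal C}M_j .$$
Since $U$ dominates the Poisson integral of its boundary values,
$$\int_\sigma^{2\sigma}U(p+s^2)\,ds\leq C\sigma\,U(p+i\sigma^2)\leq C\sigma\sum_{j\in\mathcal C}M_j\log(1+3s_j^2/\sigma^2).$$
The last step uses \eqref{eq:compare} and $\Im w_j(p+i\sigma^2)\geq\sigma^2/(3s_j)$ for $j\in\mathcal C$. Now sum over $\sigma\in2^{\mathbb Z}$. The index $j$ occurs only when $\sigma<s_j$, and we obtain \eqref{eq:right}.

For $k=l+1$ the right side of \eqref{eq:right} is zero. For larger $k$ we use
$$\int_0^\infty\varphi_k(p-\kappa^2)\frac2{\pi\kappa}\,2\kappa\,d\kappa=\int_{I_k}(x-p)^{-3/2}\,dx .$$
So the second term of \eqref{eq:mixed} contributes at most
$$C\sum_{p<a_j\leq x_{l'}}M_js_j\int_{a_j}^\infty(x-p)^{-3/2}\,dx=2CM((p,x_{l'}]).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:count}]
We sum Lemma \ref{l:phase} over $k$. Let $\xi(x)=-\frac1\pi\arg\hat D(x+i0)$, taken on the physical sheet. By Lemma \ref{l:D}, $|\xi_k-\xi|\leq M(I_k)$ and $|\xi-N_Q|\leq\dim E$ away from finitely many points. Also $\xi(x_k+)\geq\xi(x_k-)$, because $\hat D$ is holomorphic in $\sqrt{z-x_k}$. Hence
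$$\sum_k\big(\xi_k(x_k-)-\xi_k(x_{k-1}+)\big)\leq N_Q(x_K)-N_Q(x_0)+4\dim E .$$

Lemma \ref{l:key}, with $l=0$, $l'=K$ and $p_-=-\infty$, bounds the part of the integrals with $y<x_0$ by $C\dim E$. What remains is the sum of $\int_{I_i}\varphi_k\log|f_k|\,dy$ over $1\leq i<k\leq K$. For each such pair there are a unique integer $h\geq0$ and a unique odd multiple $l$ of $2^h$ with
$$l-2^h<i\leq l<k\leq l+2^h .$$
The pairs belonging to a given $l$ form the sum in Lemma \ref{l:key}, with $p_-=x_{l-2^h}$ and $l'=\min(l+2^h,K)$. For fixed $h$ the intervals $(p_-,x_{l'}]$ are disjoint, so these sums add up to at most $CM([x_0,x_K])$. Since $2^h<K$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Both parts of Theorem \ref{thm:main} follow from a bound for more general families of discs. For a disc $B$, let $\beta B$ be the concentric disc whose radius is $\beta$ times that of $B$.

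\begin{thm}\label{thm:discs}
Fix $\eta,A>0$ and $0<\beta<1$, and let $\lambda$ be large. Let $B_i$ be disjoint open discs in $\{(\lambda-A)^2\leq\Re z\leq\lambda^2\}$, with real centers and radii $\rho_i$. Suppose that distinct thresholds in $B_i$ are at least $\eta\rho_i$ apart. Then the components of the sets $\Pi^{-1}(\beta B_i)$ which meet the physical sheet contain at most $C\lambda^{n-1}$ resonances in all. The constant depends only on $P$, $\eta$, $A$ and $\beta$.
\end{thm}

\begin{proof}
By Proposition \ref{p:poles}, it suffices to count the zeros of $\hat D$. By the symmetry in \eqref{eq:D}, we need only consider the components which contain the upper half discs of the physical sheet.

Suppose that we partition a subinterval of $[(\lambda-A)^2,\lambda^2]$ into $K=\mo(\lambda^{n-2})$ pieces. Proposition \ref{p:count}, Lemma \ref{l:Q} and \eqref{eq:Y} then give
\begin{equation}\label{eq:window}
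\sum_k\sum_{D_k(z)=0}\omega(z,I_k)\leq C\lambda^{n-1},
\end{equation}
uniformly in the $b_j$. If the diameter of $B_i$ lies in $I_k$, then $\omega(z,I_k)\geq1/2$ for $z\in B_i$. Partitioning at the thresholds therefore disposes of the discs which contain no threshold.

There are $\mo(\lambda^{n-2})$ other discs, and we now partition at the endpoints of their diameters. For $a_j\in B_i$, take $b_j=\sqrt{\rho_i}\,\tau_j$, where the $\tau_j$ are independent random variables with density $1/(\pi(1+\tau^2))$. Set any remaining $b_j$ equal to $0$. If $I_k$ is the diameter of $B_i$, let
$$u_i(z)=\mathbb E\log|D_k(z)|,\qquad z\in B_i .$$
This function is subharmonic, and it is finite in the upper half disc by \eqref{eq:upper} below. Its Riesz measure $\mu_i=\frac1{2\pi}(\partial_x^2+\partial_y^2)u_i$ is the expectation of the counting measure of the zeros of $D_k$. So $\mu_i$ is carried by the closed lower half disc, and \eqref{eq:window} gives
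\begin{equation}\label{eq:mass}
\sum_i\mu_i(B_i)\leq C\lambda^{n-1}.
\end{equation}

Fix one disc and drop the index $i$. Let $\hat B$ be the component of $\Pi^{-1}(B)$ which contains the physical upper half disc. On $\hat B$, the $w_j$ with $a_j\notin B$ are single-valued functions of $\Pi(z)$. Thus $\hat D$ is obtained from $D_k$ by replacing $b_j$ with $w_j$ for $a_j\in B$, and $|w_j|\leq\sqrt{2\rho}$ for these $j$.

For every $\zeta\in\C$,
$$\mathbb E\log|\tau-\zeta|=\log\big|\Re\zeta+i(1+|\Im\zeta|)\big|\geq\log\max(1,|\zeta|).$$
Factoring shows that a polynomial $g$ of degree at most $d$ satisfies $\log|g(v)|\leq\mathbb E\log|g(\tau)|+d\log(1+|v|)$. Applying this to each $\tau_j$ in turn, we get
\begin{equation}\label{eq:upper}
\log|\hat D|\leq u\circ\Pi+CM(B)\quad\text{on }\hat B .
\end{equation}
Let $z_0$ be the physical point at height $\rho/2$ above the center of $B$. Then $\Im w_j(z_0)\geq\sqrt\rho/6$ for $a_j\in B$. Since $\mathbb E\log(1+|\tau|)<\infty$, \eqref{eq:compare} gives
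\begin{equation}\label{eq:lower}
u(z_0)\leq\log|\hat D(z_0)|+CM(B).
\end{equation}

Let $G_B$ and $G_{\hat B}$ be the positive Green functions of $B$ and $\hat B$. The function $h=u+\int G_B(\cdot,z)\,d\mu(z)$ is harmonic and $h\geq u$. Also $h(z_0)\leq u(z_0)+C\mu(B)$, because $G_B(z_0,\cdot)\leq C$ on the lower half disc. By \eqref{eq:upper}, the function $h\circ\Pi+CM(B)-\log|\hat D|$ is nonnegative and superharmonic on $\hat B$. Its Riesz decomposition at $z_0$, together with \eqref{eq:lower}, yields
$$\sum_{z\in\hat B,\ \hat D(z)=0}G_{\hat B}(z_0,z)\leq C\big(M(B)+\mu(B)\big).$$

It remains to bound $G_{\hat B}(z_0,\cdot)$ from below on our component of $\Pi^{-1}(\beta B)$. Rescale so that $\rho=1$. The Green function is at least $\log2$ within distance $1/4$ of $z_0$. There are at most $1+2/\eta$ thresholds in $B$, and they are $\eta$-separated. Hence any point of the component is joined to $z_0$ by a Harnack chain of discs, in the coordinate $\Pi(z)$ or one of the coordinates $r_j$, whose length is bounded in terms of $\eta$ and $\beta$. So $G_{\hat B}(z_0,\cdot)\geq c(\eta,\beta)>0$ on the component, which therefore contains at most $C(M(B)+\mu(B))$ zeros. Summing over the discs and using \eqref{eq:Y} and \eqref{eq:mass} completes the proof.
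\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B_m$ be the disc with center $a_m$ and radius $d_m$. It contains only one threshold, and $\{|r_m|^2<\beta d_m\}=\Pi^{-1}(\beta B_m)$. The $B_m$ with $m$ even are disjoint, and so are those with $m$ odd. By \eqref{eq:Y}, those with $\lambda\leq\nu_m\leq\lambda+1$ lie in $\{(\lambda-C)^2\leq\Re z\leq(\lambda+C)^2\}$. Two applications of Theorem \ref{thm:discs} give the first statement.

Under (H1), apply Theorem \ref{thm:discs} to the single disc with center $a_m$ and radius $2\rho\nu_m$, taking $\beta=1/2$ and $\eta=\alpha/(4\rho)$. Since $\nu_m=\mo(m)$ by \eqref{eq:Y}, the second statement follows.
\end{proof}

\section{Proof of Theorem \ref{thm:weyl}}

The left side of \eqref{eq:weyl} increases with $W$, so we may assume that $\lambda$ is large. Partition $[\lambda_0^2,\lambda^2]$ at all the thresholds it contains. Then no $b_j$ occur, and $K=\mo(\lambda^{n-1})$. If $I_k=W\cap(a_J,a_{J+1})$, then $D_k$ agrees with $\hat D$ on the part of $\Sigma_J$ over $I_k\cup\C_-$. By Propositions \ref{p:poles} and \ref{p:count}, the left side of \eqref{eq:weyl} is at most
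$$N_Q(\lambda^2)-N_Q(\lambda_0^2)+C\lambda^{n-1}+CM([\lambda_0^2,\lambda^2])\log\lambda .$$
Lemma \ref{l:Q} and \eqref{eq:Y} now give the theorem. \qed

\section{Proof of Theorem \ref{thm:examples}}

We use warped products of the kind considered in \cite{cz,pa}. Let $X=\R\times Y_0$ with metric $dt^2+h(t)^2g_{Y_0}$. Here $h$ is smooth, $1\leq h\leq h_0$, $h=h_0$ for $|t|\leq\ell$, and $h=1$ for $|t|\geq\ell+1$. Take $X_0=\{|t|\leq\ell+2\}$, and let $V=V(t)$ be supported in $[-\ell,\ell]$.

Then $P$ is the direct sum, over the eigenvalues $\sigma^2$ of $\Delta_{Y_0}$, of the operators
$$P_\sigma=-h^{1-n}\partial_th^{n-1}\partial_t+\sigma^2h^{-2}+V .$$
The essential spectrum of $P_\sigma$ is $[\sigma^2,\infty)$. If $\sigma^2=a_j$, the corresponding block of $R(z)$ depends only on $r_j(z)$. So an eigenvalue $e<\sigma^2$ of $P_\sigma$ gives a resonance at every point over $e$ at which $\Im r_j>0$.

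\begin{proof}[Proof of (a)]
Let $V=sV_0$, where $0\leq V_0\not\equiv0$ and $s>0$. The eigenvalues of each $P_\sigma$ are strictly increasing in $s$. We can therefore fix $s$ so that none of them is a threshold. Each eigenvalue below $\lambda^2$ of a $P_\sigma$ with $\sigma>\lambda$ then contributes $1$ to the left side of \eqref{eq:weyl}.

By Dirichlet bracketing, there are at least as many of these as there are pairs $(k,\sigma)$, $k\geq1$, with
$$\sigma>\lambda,\qquad(\pi k/2\ell)^2+\sigma^2/h_0^2<\lambda^2-\|V\|_\infty .$$
Without the condition $\sigma>\lambda$, this is the counting function of a product cylinder. That condition removes at most $2\ell\lambda/\pi$ pairs for each $\sigma\leq\lambda$. So the number of pairs is at least
$$2\ell\vol(Y_0)\big(c_nh_0^{n-1}-c_{n-1}/\pi-o(1)\big)\lambda^n .$$
Since $\vol(X_0)\leq2(\ell+2)h_0^{n-1}\vol(Y_0)$, it suffices to take $\ell$ and $h_0$ large.
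\end{proof}

\begin{proof}[Proof of (b)]
Take $V=0$, $\ell=1$ and $h_0=2$. Let $Y_0$ be a flat torus with eigenvalues $k_1^2+\vartheta k_2^2$, $k\in\mathbb Z^2$, where $\vartheta>0$ is irrational. These have multiplicity at most $4$, and $\pi\vartheta^{-1/2}x+\mo(x^{1/3})$ of them lie below $x$ \cite{hl}. So for large $m$ the disc $B=\{|z-a_m|<\rho\nu_m\}$ contains $N\geq c\nu_m$ thresholds. Moreover, there is an eigenvalue $\sigma^2=4a_m+\mo(\nu_m^{2/3})$ of $\Delta_{Y_0}$.

The lowest eigenvalue $e$ of $P_\sigma$ lies in $[\sigma^2/4,(\sigma^2+\pi^2)/4]$. Thus $e\in B$, while $\sigma^2$ lies to the right of $B$. A component of $\Pi^{-1}(B)$ which meets the physical sheet covers $B$ with degree $2^N$, and $\Im(z-\sigma^2)^{1/2}>0$ on all of it. It has at least $2^{N-1}$ points over $e$, and each of them is a resonance.
\end{proof}

\end{document}
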